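\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the optimal branching of generic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a $\sigma$-perfect map of finite-dimensional metrizable spaces, and let $X_f^{[n]}$ be the space of $n$-tuples of distinct points lying in one fiber of $f$. We show that for $p\geq\dim f+2$ and almost all bounded maps $g\colon X\to\R^p$, the set of points with at least $n$ preimages under $f\times g$ has dimension $\leq\dim X_f^{[n]}-(n-1)p$. One case is left open: if $n=2$, $p=\dim f+2\leq 4$ and the bound is negative, we prove only that the set has dimension $\leq 0$. The bound cannot be lowered for any $f$, and it fails for $p=\dim f+1$. This sharpens the theorems of Hurewicz and of Tuncali and Valov on regularly branched maps.
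\end{abstract}

\maketitle

\section{Introduction}

Apart from function spaces, every space below is metrizable, and maps are continuous. Function spaces carry the source limitation topology, and \emph{almost all} refers to a set containing a dense $G_\delta$. For negative $d$, the inequality $\dim A\leq d$ means that $A$ is empty. We write $\I=[0,1]$, and $C^*(X,\R^p)$ is the space of bounded maps. For a map $h$, let $B_n(h)=\{z:|h^{-1}(z)|\geq n\}$ and let $\dim h$ be the supremum of the dimensions of its fibers. A map $f\colon X\to Y$ is \emph{$\sigma$-perfect} if $X$ is a countable union of closed sets $X_i$ with each $f|X_i\colon X_i\to Y$ perfect.

Hurewicz \cite{hu} proved that almost all maps $g$ of a finite-dimensional compactum $X$ into $\R^p$ are regularly branched, that is, $\dim B_n(g)\leq n\dim X-(n-1)p$ for all $n$. Tuncali and Valov \cite{tv} obtained the following parametric version, where $(f\times g)(x)=(f(x),g(x))$.

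\medskip\noindent
{\bf Theorem of Tuncali and Valov.} {\em If $f\colon X\to Y$ is a $\sigma$-perfect map of finite-dimensional spaces, then almost all $g\in C^*(X,\R^p)$ satisfy
\begin{equation}\label{tv}
\dim B_n(f\times g)\leq\dim Y+n\dim f-(n-1)p\qquad\text{for all }n\geq 1.
\end{equation}}

The bound \eqref{tv} is the best one in terms of $\dim Y$ and $\dim f$. We look for the best bound for each individual map $f$. Put
\[
X_f^{[n]}=\{(x_1,\dots,x_n)\in X^n: f(x_1)=\dots=f(x_n),\ x_i\neq x_j\text{ for }i\neq j\}
\]
and $d_n=\dim X_f^{[n]}-(n-1)p$. Our main result is the following.

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a $\sigma$-perfect map of finite-dimensional spaces and $p\geq\dim f+2$. Then almost all $g\in C^*(X,\R^p)$ satisfy
\[
\dim B_n(f\times g)\leq d_n\qquad\text{for all }n\geq 1,
\]
with the following proviso. If $p=\dim f+2\leq 4$, $\dim X\geq 2$ and $d_2<0$, then for $n=2$ we assert only that $\dim B_2(f\times g)\leq 0$.
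\end{thm}

We do not know whether the proviso is necessary. It is absent if $p\geq 5$ or $p\geq\dim f+3$. The next two theorems show that neither the bound nor the range of $p$ can be improved.

\begin{thm}\label{lower}
Let $f\colon X\to Y$ be a $\sigma$-perfect map of finite-dimensional spaces, $p\geq\max\{\dim f,1\}$ and $n\geq 1$. If $d_n\geq 0$, then $\dim B_n(f\times g)\geq d_n$ for every $g$ in some non-empty open subset of $C^*(X,\R^p)$.
\end{thm}

\begin{thm}\label{example}
Let $k\geq 0$, $m\geq 2$ and $p=k+1$. There are a $(k+1)$-dimensional compactum $X$, a map $f\colon X\to\I^m$ with $\dim f=k$, and a non-empty open set $U\subset C(X,\R^p)$ such that almost all $g\in U$ satisfy
\[
\dim B_n(f\times g)=m+k+1-n\qquad\text{for }1\leq n\leq m.
\]
Thus \eqref{tv} is attained, although $d_n\leq k+2-n$.
\end{thm}

The Hurewicz formula for closed maps and the countable sum theorem give
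\begin{equation}\label{compare}
\dim X_f^{[n]}\leq\dim X+(n-1)\dim f\leq\dim Y+n\dim f.
\end{equation}
Theorem \ref{main} therefore has the following consequence, which implies \eqref{tv} for $p\geq\dim f+2$ and needs no proviso.

\begin{cor}\label{cor1}
Under the hypotheses of Theorem \ref{main}, almost all $g$ satisfy $\dim B_n(f\times g)\leq\dim X-(n-1)(p-\dim f)$ for all $n\geq 1$.
\end{cor}

Indeed, in the case covered by the proviso this bound equals $\dim X-2\geq 0$. The dimension of $Y$ has disappeared, so the gain over \eqref{tv} can be arbitrarily large. Tuncali and Valov had asked about the same inequality with $\dim X-\dim Y$ in place of $\dim f$. That version is false, by an example of Bogatyi given in \cite{tv}.

Theorems \ref{main} and \ref{lower} together give a criterion.

\begin{cor}
Let $f\colon X\to Y$ be a $\sigma$-perfect map of finite-dimensional spaces. Suppose that $n\geq 3$ and $p\geq\dim f+2$, or that $n=2$ and $p\geq\dim f+3$. Then $f\times g$ is at most $(n-1)$-to-one for almost all $g\in C^*(X,\R^p)$ if and only if $\dim X_f^{[n]}<(n-1)p$.
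\end{cor}

For perfect $f$ and $n=2$, this characterizes the maps for which almost all $f\times g$ are embeddings. Taking $Y$ to be a point, we also improve Hurewicz's theorem itself.

\begin{cor}
If $X$ is a $k$-dimensional compactum and $p\geq k+2$, then almost all $g\colon X\to\R^p$ satisfy $\dim B_n(g)\leq\dim X^n-(n-1)p$ for all $n$. If $\dim X^2<2k$, this bound equals $nk-(n-1)(p+1)$.
\end{cor}

Here the proviso concerns only $k=2$ and $p=4$. In that case it is known that maps of two compacta whose product has dimension $<4$ can be approximated by maps with disjoint images, see \cite{le}. The last assertion uses the equality $\dim X^n=nk-n+1$ for such compacta \cite{d3}.

The closest earlier results concern double points of compacta, with $Y$ a point. The role of $\dim X^2$ in embedding problems was found by McCullough and Rubin \cite{mr}, Krasinkiewicz \cite{kr}, Spie\.z \cite{sp}, and Dranishnikov, Repov\v{s} and \v{S}\v{c}epin \cite{drs}. Dranishnikov \cite{d2} proved that generic images in $\R^p$ of compacta $X_1,X_2$ of dimension $\leq p-3$ meet in dimension $\leq\dim(X_1\times X_2)-p$. This essentially contains the case of Theorem \ref{main} where $X$ is compact, $Y$ is a point, $n=2$ and $p\geq\dim X+3$. Levin \cite{le} settled the disjointness problem for two compacta except for one case, which also lies in codimension two. The parametric general position theorems of Banakh and Valov \cite{bv} use the dimensions of the base and the fibers. For PL and smooth maps, Melikhov \cite{me} relates lifts to embeddings to the space $X_f^{[2]}$.

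From \cite{tv} we take the use of selections and the reduction to $0$-dimensional maps. The main new tool is Theorem \ref{destab}. It says that a dimension estimate which holds after adding enough parameters already holds without them. It is a parametric relative of Dranishnikov's negligibility criterion \cite{d1}, but its proof uses no cohomology. The proof of Theorem \ref{lower} adapts the argument with N\"obeling spaces that produces stable intersections of two compacta, see \cite{dw,drs2}.

\section{Preliminary results}

Let $E$ be a Banach space. The tubes $\{s':\|s'(t)-s(t)\|\leq\alpha(t)\text{ for all }t\}$, with $\alpha\colon T\to(0,\infty)$ continuous, form a neighborhood base at $s\in C(T,E)$. We denote by $C_b(Z,\R^N)$ the Banach space of bounded maps with the supremum norm. The following facts will be used throughout.

\begin{itemize}
\item[(a)] $C(T,E)$ is a Baire space, and the bounded maps form an open subset. The maps whose graphs miss a given closed subset of $T\times E$ also form an open subset. Moreover, $C(T,E\times E')=C(T,E)\times C(T,E')$ and $C(\I\times T,E)=C(T,C(\I,E))$.
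\item[(b)] Restriction to a closed subset of $T$ is continuous, open and onto. Hence preimages of residual sets under restriction are residual.
\item[(c)] Let $\pi\colon Z\to T$ be perfect. Then $s\mapsto s\circ\pi$ is continuous. The formula $\hat s(z)=s(\pi(z))(z)$ defines a continuous surjection $C(T,C_b(Z,\R^N))\to C(Z,\R^N)$. To find a preimage of $g$, choose a continuous $\rho>0$ with $\rho\circ\pi\geq|g|$, and let $s(t)$ be the radial truncation of $g$ at level $\rho(t)$.
\item[(d)] Let $F\subset Z$ be compact and disjoint from a closed set $A$, and let $K\subset\I^m\times F$ be closed. By Dugundji's extension theorem, every map $u\colon K\to\R^N$ has the form $u(\lambda,z)=v(\lambda)(z)$, where $v\colon\I^m\to C_b(Z,\R^N)$ is continuous, $v(\lambda)|A=0$ and $\|v(\lambda)\|\leq\sup|u|$.
\item[(e)] If $\pi\colon Z\to T$ is perfect, some map of $Z$ into the Hilbert cube is injective on each fiber of $\pi$ \cite{p2}. So there is a countable \emph{separating family} of closed subsets of $Z$: any finitely many distinct points of one fiber lie in pairwise disjoint members of the family.
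\end{itemize}

We freely use the sum, decomposition and enlargement theorems of dimension theory, and the Hurewicz formula $\dim Z\leq\dim T+\dim\pi$ for closed maps $\pi\colon Z\to T$, see \cite{en}. In particular, for $c\geq 1$ every finite-dimensional space $A$ contains an $F_\sigma$-set $A'$ with
\begin{equation}\label{dec}
\dim A'\leq c-1,\qquad\dim(A\setminus A')\leq\dim A-c.
\end{equation}

A closed set $F\subset E$ is a \emph{$Z_m$-set} if the maps $\I^m\to E\setminus F$ are dense in $C(\I^m,E)$. It is a \emph{$Z$-set} if this holds for all $m$. For $\Psi\subset T\times E$ and $s\in C(T,E)$, put
\[
\Psi_t=\{e:(t,e)\in\Psi\},\qquad W_\Psi(s)=\{t:s(t)\in\Psi_t\}.
\]

\begin{thm}[Gutev and Valov \cite{gv}]\label{gv}
If $\Psi\subset T\times E$ is closed, every $\Psi_t$ is a $Z_m$-set and $\dim T\leq m$, then the maps $s$ with $W_\Psi(s)=\varnothing$ are dense in $C(T,E)$.
\end{thm}

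\begin{thm}[Pasynkov \cite{p1}; Tuncali and Valov {\cite[Theorem 4.1]{tv}}]\label{pas}
If $f\colon X\to Y$ is $\sigma$-perfect, $\dim Y<\infty$ and $\dim f\leq p$, then $f\times g$ is $0$-dimensional for almost all $g\in C^*(X,\R^p)$.
\end{thm}

Let $P$ be a Baire topological space. A family $\{W(s)\}_{s\in P}$ of closed subsets of a space $M$ is \emph{upper semicontinuous} if $\{s:W(s)\cap C=\varnothing\}$ is open for every closed $C\subset M$. By (a), the family $W_\Psi(s)$ is of this kind when $\Psi$ is closed.

\begin{lem}\label{generic}
For an upper semicontinuous family and $d\geq -1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\dim W(s)\leq d$ for a dense set of $s\in P$;
\item[(ii)] $O=\{(s,v)\in P\times C(M,\R^{d+1}):0\notin v(W(s))\}$ is dense;
\item[(iii)] $\dim W(s)\leq d$ for almost all $s\in P$.
\end{itemize}
\end{lem}

\begin{proof}
The set $O$ is open, since for $(s,v)\in O$ the set $v^{-1}(0)$ has a closed neighborhood missing $W(s)$. This settles the case $d=-1$. Let $d\geq 0$. Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{gv} and (b).

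Assume (ii). Take a base $\bigcup_j\mathcal V_j$ of $M$ with each $\mathcal V_j$ discrete, and put $G_j=M\setminus\bigcup\mathcal V_j$. Enumerate the pairs $(\{x:\operatorname{dist}(x,G_j)\geq 1/l\},G_j)$, $j,l\geq 1$, as $(F_i,H_i)$. Let $Q_i\subset C(M,\R)$ be the non-empty open set of functions that are negative on $F_i$ and positive on $H_i$. For any choice of $\phi_i\in Q_i$, the space $M\setminus\bigcup_i\phi_i^{-1}(0)$ has a $\sigma$-discrete clopen base, so its dimension is $\leq 0$.

Let $Q=\prod_i Q_i^{d+1}$, with points $\phi=(\phi_{il})$, $0\leq l\leq d$. For each $(i_0,\dots,i_d)$, the condition $(s,(\phi_{i_00},\dots,\phi_{i_dd}))\in O$ defines an open dense subset of $P\times Q$. Enumerate these subsets as $O_1,O_2,\dots$. If $(s,\phi)$ lies in all of them, then $W(s)$ is covered by the $d+1$ sets $M\setminus\bigcup_i\phi_{il}^{-1}(0)$, and so $\dim W(s)\leq d$.

It remains to see that $\bigcap_j O_j$ projects onto a residual subset of $P$. Start with $\mathcal U_0=\{P\}$ and $V_P=Q$. By Zorn's lemma, choose inductively disjoint families $\mathcal U_j$ of non-empty open subsets of $P$ with dense unions, and non-empty open boxes $V_U\subset Q$ for $U\in\mathcal U_j$, such that:
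\begin{itemize}
\item $U\times V_U\subset O_j$;
\item $U\subset U'$ and $V_U\subset V_{U'}$ for some $U'\in\mathcal U_{j-1}$;
\item each of the first $j$ factors of $V_U$ lies in a tube with $\alpha\leq 1/j$ which is contained in the corresponding factor of $V_{U'}$.
\end{itemize}
Tubes are complete in the uniform metric. Hence, for $s\in\bigcap_j\bigcup\mathcal U_j$, the boxes attached to $s$ have a common point $\phi$, and $(s,\phi)\in\bigcap_jO_j$.
\end{proof}

The next inequality goes back to Freudenthal (see \cite{sv} for its history and a cohomological version). We include a proof.

\begin{lem}\label{raise}
If $h\colon Z\to W$ is a perfect $0$-dimensional surjection, then $\dim W\leq\max\{\dim Z,\dim B_2(h)+1\}$.
\end{lem}

\begin{proof}
We use induction on the right-hand side $d$. The set $B=B_2(h)$ is $F_\sigma$ in $W$. If $d=0$, then $h$ is a homeomorphism. Let $d\geq 1$. By \eqref{dec} there are $F_\sigma$-sets $N\subset Z$ and $N'\subset B$ of dimension $\leq 0$ with $\dim(Z\setminus N)\leq d-1$ and $\dim(B\setminus N')\leq d-2$. Then $\dim(N\cup h^{-1}(N'))\leq 0$.

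Given disjoint closed sets $C_0,C_1\subset W$, write $Z=Z_0\cup Z_1$ with $Z_i$ closed and disjoint from $h^{-1}(C_i)$, and with $S=Z_0\cap Z_1$ missing $N\cup h^{-1}(N')$. By induction, $\dim h(S)\leq d-1$. The set $h(Z_0)\cap h(Z_1)$ is a partition between $C_0$ and $C_1$. It lies in $h(S)\cup B$, so its dimension is $\leq d-1$.
\end{proof}

\section{A selection theorem}

In this section $T$ is finite-dimensional and $\Psi\subset T\times E$ is closed. For $c\geq 1$, we write $\codim\Psi\geq c$ if every $\Psi_t$ is a $Z_{c-1}$-set. Let $\gamma(\Psi)$ be the least $d\geq -1$ such that $\dim W_\Psi(s)\leq d$ for almost all $s$. By Lemma \ref{generic}, a dense set of $s$ suffices. Put
\[
\gamma_a(\Psi)=\gamma(\I^a\times\Psi),\qquad\text{where }\I^a\times\Psi\subset(\I^a\times T)\times E.
\]
For closed $\Psi'\subset T\times E'$, let $\Psi\times_T\Psi'\subset T\times(E\times E')$ be the set with fibers $\Psi_t\times\Psi'_t$.

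\begin{lem}\label{product}
Suppose $\codim\Psi'\geq c'$.
\begin{itemize}
\item[(i)] If $A\subset T$ is closed, then $\dim(A\cap W_{\Psi'}(s'))\leq\dim A-c'$ for almost all $s'$.
\item[(ii)] $\gamma_a(\Psi\times_T\Psi')\leq\max\{\gamma_a(\Psi)-c',-1\}$.
\item[(iii)] If $\codim\Psi\geq c$, then $\codim(\Psi\times_T\Psi')\geq c+c'$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $A'$ as in \eqref{dec}, with $c'$ in place of $c$. By Theorem \ref{gv}, (a) and (b), the set $W_{\Psi'}(s')$ misses $A'$ for almost all $s'$. This proves (i). For (ii), apply (i) over $\I^a\times T$ with $A=W_{\I^a\times\Psi}(s)$. For (iii), apply (i) twice over the cube $\I^{c+c'-1}$, to the constant families with fibers $\Psi_t$ and $\Psi'_t$.
\end{proof}

Call a subset of $T\times E$ \emph{thin} if it is a countable union of closed sets all of whose fibers are $Z$-sets. By Theorem \ref{gv}, the graphs of almost all $s$ miss a given thin set.

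Now let $\pi\colon Z\to T$ be perfect and let $\Phi\subset Z\times E$ be closed. For closed $A\subset Z$, consider the closed set
\[
\Psi^A=\{(\pi(z),e):z\in A,\ (z,e)\in\Phi\}.
\]
The family $\widetilde W(s)=W_\Phi(s\circ\pi)$ is upper semicontinuous by (c), and $\pi$ maps $\widetilde W(s)$ onto $W_{\Psi^Z}(s)$.

We call $(\pi,\Phi)$ \emph{separated} if there are a thin set $\Theta\subset T\times E$ and countably many triples $(A,A',E')$, with $A,A'\subset Z$ closed and $E'\subset E$ a closed linear subspace, such that:
\begin{itemize}
\item[(S0)] for distinct $z,z'$ in one fiber of $\pi$, some triple has $z\in A$ and $z'\in A'$;
\item[(S1)] for each triple, the fibers of $\Psi^A$ are invariant under translations by $E'$;
\item[(S2)] for each triple and $(t,e)\notin\Theta$, the set $\{e'\in E':(t,e+e')\in\Psi^{A'}\}$ is a $Z_1$-set in $E'$;
\item[(S3)] for $(t,e)\notin\Theta$, the set $\{z\in\pi^{-1}(t):(z,e)\in\Phi\}$ has dimension $\leq 0$.
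\end{itemize}
This property is preserved when $Z$, $T$ and $\Phi$ are multiplied by a cube $\I^a$.

\begin{lem}\label{projection}
If $(\pi,\Phi)$ is separated, $d\geq -1$ and $\dim\widetilde W(s)\leq d$ for a dense set of $s$, then $\gamma(\Psi^Z)\leq d$.
\end{lem}

\begin{proof}
We may assume $d\geq 0$. Suppose that $D=\gamma(\Psi^Z)>d$, and note that $D\leq\dim T$ is finite. Fix a triple $(A,A',E')$. Take $s$ with $\dim W_{\Psi^Z}(s)\leq D$ whose graph misses $\Theta$. By (S2), the closed set
\[
\Psi'=\{(t,e')\in T\times E':(t,s(t)+e')\in\Psi^{A'}\}
\]
has $\codim\Psi'\geq 2$. Lemma \ref{product}(i) gives arbitrarily small $s'\in C(T,E')$ with $\dim(W_{\Psi^Z}(s)\cap W_{\Psi'}(s'))\leq D-2$. By (S1), this intersection contains $W_{\Psi^A\cap\Psi^{A'}}(s+s')$. Hence $\gamma(\Psi^A\cap\Psi^{A'})\leq D-2$.

This holds for every triple. By (S0) and the countable sum theorem, $\dim B_2(\pi|\widetilde W(s))\leq D-2$ for almost all $s$. For almost all $s$ we also have $\dim\widetilde W(s)\leq d$, and $\pi|\widetilde W(s)$ is $0$-dimensional by (S3). Lemma \ref{raise} now gives $\dim W_{\Psi^Z}(s)\leq D-1$ for almost all $s$, contrary to the definition of $D$.
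\end{proof}

\begin{thm}\label{destab}
Let $\codim\Psi\geq c$, $d\geq -1$ and $c+d\geq 2$. If $\gamma_a(\Psi)\leq a+d$ for some $a\geq 0$, then $\gamma(\Psi)\leq d$.
\end{thm}

\begin{proof}
If $d\geq 0$, consider $\Psi\times\{0\}\subset T\times(E\times\R^{d+1})$. By Lemma \ref{product}, it has codimension $\geq c+d+1\geq 3$ and $\gamma_a(\Psi\times\{0\})\leq a-1$. By Lemma \ref{generic}, the equality $\gamma(\Psi\times\{0\})=-1$ is equivalent to $\gamma(\Psi)\leq d$. So it suffices to treat the case $d=-1$, $c\geq 3$.

We prove this case for all $T$, $E$, $\Psi$ and $c\geq 3$ with $\dim T-c\leq\delta$. The induction is on $\delta$ and, for fixed $\delta$, on $a$. For $\delta=-1$ the assertion is Theorem \ref{gv}, and for $a=0$ it is trivial. Let $\delta\geq 0$ and $a\geq 1$.

\smallskip
\emph{Step 1: $\gamma_1(\Psi)\leq 0$.} The set $\Psi'=(\I\times\Psi)\times\{0\}\subset(\I\times T)\times(E\times\R)$ has codimension $\geq c+1$, and $\gamma_{a-1}(\Psi')\leq a-2$ by Lemma \ref{product}. Since $\dim(\I\times T)-(c+1)\leq\delta$, the induction on $a$ gives $\gamma(\Psi')=-1$. Now apply Lemma \ref{generic}.

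\smallskip
\emph{Step 2: for almost all $s\in C(\I\times T,E)$, the projection of $W_{\I\times\Psi}(s)$ to $T$ is injective.} Consider the closed set
\[
\Sigma=\{(t,\omega)\in T\times C(\I,E):\omega(\I)\cap\Psi_t\neq\varnothing\}.
\]
A map $\I^{c-2}\to C(\I,E)$ is a map $\I^{c-1}\to E$, so $\codim\Sigma\geq c-1$. The set $\Sigma$ is the image of $\Phi=\{(\tau,t,\omega):\omega(\tau)\in\Psi_t\}$ under the projection $\pi\colon\I\times T\to T$.

The pair $(\pi,\Phi)$ is separated. Indeed, take the triples
\[
(J\times T,\ J'\times T,\ \{\omega:\omega|J=0\}),
\]
where $J,J'\subset\I$ are disjoint non-degenerate closed intervals with rational ends. Conditions (S0) and (S1) are clear. Condition (S2) holds for all $(t,\omega)$, because a map $\I\times J'\to E$ can be pushed off the $Z_2$-set $\Psi_t$. Let $\Theta$ be the union over $J$ of the closed sets $\{(t,\omega):\omega(J)\subset\Psi_t\}$. Evaluating at $r$ distinct points of $J$ and using Lemma \ref{product}(iii), we see that each of these sets has codimension $\geq rc$ for every $r$. So $\Theta$ is thin, and (S3) holds.

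Apply Lemma \ref{projection} over $\I^{a-1}\times T$. By (a), its hypothesis is the inequality $\gamma_a(\Psi)\leq a-1$. We obtain $\gamma_{a-1}(\Sigma)\leq a-1$. Lemma \ref{product} then gives
\[
\gamma_{a-1}(\Sigma\times_T\Sigma)\leq a-2,\qquad\codim(\Sigma\times_T\Sigma)\geq 2c-2\geq c+1.
\]
By the induction on $\delta$, $\gamma(\Sigma\times_T\Sigma)=-1$. Restrict $s$ to $(J\cup J')\times T$, identify $J$ and $J'$ with $\I$, and use (b). It follows that, for almost all $s$, there is no $t$ such that $W_{\I\times\Psi}(s)$ meets both $J\times\{t\}$ and $J'\times\{t\}$. There are countably many pairs $(J,J')$, so Step 2 is complete.

\smallskip
\emph{Step 3.} Let $s_0\in C(T,E)$ and $\alpha\colon T\to(0,\infty)$ be given. Choose $s$ with $\|s(\tau,t)-s_0(t)\|\leq\alpha(t)$ such that $W_{\I\times\Psi}(s)$ has dimension $\leq 0$ and projects injectively to $T$. This set is then the graph of a map $\varphi\colon C\to\I$, where $C\subset T$ is closed and $\dim C\leq 0$.

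There is a map $\varphi'\colon C\to\{0,1\}$ equal to $1$ on $\varphi^{-1}(0)$ and to $0$ on $\varphi^{-1}(1)$. It differs from $\varphi$ at every point of $C$. Extend it to $\varphi'\colon T\to\I$. The map $t\mapsto s(\varphi'(t),t)$ is $\alpha$-close to $s_0$, and its graph misses $\Psi$. Hence $\gamma(\Psi)=-1$.
\end{proof}

We apply Theorem \ref{destab} to sets defined by $N$ equations. For such sets, the estimate with parameters is elementary.

\begin{cor}\label{equations}
Let $\pi\colon Z\to T$ be perfect. Let $\ell\colon Z\times E\to\R^N$ be continuous, and Lipschitz in $e$ with a constant $L_0$ independent of $z$. Assume that there is a linear map $\iota\colon\R^N\to E$ with $\ell(z,e+\iota w)=\ell(z,e)+w$. Suppose that $(\pi,\ell^{-1}(0))$ is separated, $\codim\Psi^Z\geq c$, $d\geq -1$ and $c+d\geq 2$. If $\dim Z\leq N+d$, then $\gamma(\Psi^Z)\leq d$.
\end{cor}

\begin{proof}
Using a partition of unity on $T$, approximate a given map $\I^N\times T\to E$ by a map $s_1$ such that $s_1(\cdot,t)$ is $L(t)$-Lipschitz, with $L$ continuous. Let $\sigma(x)=\operatorname{dist}(x,\mathbb Z)$ and put
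\[
s(\lambda,t)=s_1(\lambda,t)+\varepsilon(t)\,\iota\big(\sigma(K(t)\lambda_1),\dots,\sigma(K(t)\lambda_N)\big).
\]
Here $\varepsilon$ and $K$ are positive continuous functions, $\varepsilon$ is as small as we wish, and $\varepsilon K>L_0L$.

Fix $z$ and let $t=\pi(z)$. The cube $\I^N$ is a finite union of boxes on which all the functions $\sigma(K(t)\lambda_i)$ are affine. On each box, the map $\lambda\mapsto\ell(z,s(\lambda,t))$ is the sum of a similarity with ratio $\varepsilon(t)K(t)$ and an $L_0L(t)$-Lipschitz map, so it is injective. Thus the zero set $\widetilde W(s)\subset\I^N\times Z$ projects to $Z$ by a perfect finite-to-one map, and $\dim\widetilde W(s)\leq\dim Z\leq N+d$.

Lemma \ref{projection}, applied over $\I^N\times T$, gives $\gamma_N(\Psi^Z)\leq N+d$. It remains to use Theorem \ref{destab}.
\end{proof}

\section{Coincidence sets}

The first proposition of this section will reduce Theorem \ref{main} to $0$-dimensional maps. The second one deals with such maps.

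\begin{pro}\label{slice}
Let $\pi\colon Z\to T$ be perfect, $\dim T<\infty$ and $h\colon Z\to\R^q$. Let $r\geq 2$ satisfy $\dim Z\leq r+q$ and $\dim(\pi\times h)\leq r-2$. Then
\[
\dim\{z\in Z:h(z)=s(\pi(z))\}\leq r\qquad\text{for almost all }s\in C(T,\R^q).
\]
\end{pro}

\begin{proof}
Put $E=\R^q\times C_b(Z,\R^{r+1})$, $N=q+r+1$ and $\ell(z,(w,v))=(w-h(z),v(z))$. Let $\iota$ be the inclusion of the constants. Write $F(t,w)=(\pi\times h)^{-1}(t,w)$. We check the hypotheses of Corollary \ref{equations} with $c=3$ and $d=-1$.

For $t\in T$ and a map $(w,v)\colon\I^m\to E$, consider the compactum
\[
K=\{(\lambda,z):z\in F(t,w(\lambda))\}.
\]
Its projection to $\I^m$ has fibers of dimension $\leq r-2$. By (d), any small change of the map $(\lambda,z)\mapsto v(\lambda)(z)$ on $K$ is induced by a small change of $v$. If $m=2$, then $\dim K\leq r$, so this map into $\R^{r+1}$ can be pushed off $0$. Hence $\codim\Psi^Z\geq 3$.

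Let $\Theta_j$ be the set of those $(t,w,v)$ for which $F(t,w)\cap v^{-1}(0)$ contains a continuum of diameter $\geq 1/j$. It is closed because $\pi$ is perfect. Theorem \ref{pas}, applied to $K\to\I^m$ for arbitrary $m$, shows that its fibers are $Z$-sets. So $\Theta=\bigcup_j\Theta_j$ is thin and (S3) holds.

Finally, let $A,A'$ run over the pairs of disjoint members of a separating family for $\pi$, and put $E'=\{(0,v):v|A=0\}$. Conditions (S0) and (S1) are clear. Condition (S2) follows from (d), since $\dim\big(\I\times(A'\cap F(t,w))\big)\leq r-1$.

By Corollary \ref{equations} and (c), the pairs $(s,v)\in C(T,\R^q)\times C(Z,\R^{r+1})$ such that $v$ has no zeros on $\{h=s\circ\pi\}$ form a dense set. Now apply Lemma \ref{generic}.
\end{proof}

Let $f\colon X\to Y$ be perfect, and let $\Gamma=(A_1,\dots,A_n)$ be a tuple of pairwise disjoint closed subsets of $X$. Put
\begin{align*}
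Z_\Gamma&=\{(x_1,\dots,x_n)\in A_1\times\dots\times A_n:f(x_1)=\dots=f(x_n)\},\\
Z_\Gamma(g)&=\{(x_1,\dots,x_n)\in Z_\Gamma:g(x_1)=\dots=g(x_n)\},\\
B_\Gamma(g)&=(f\times g)(A_1)\cap\dots\cap(f\times g)(A_n).
\end{align*}
The projections of $Z_\Gamma$ to $X$ and to $Y$ are perfect. So, by (c), the map $(x_1,\dots,x_n)\mapsto(g(x_1),\dots,g(x_n))$ on $Z_\Gamma$ depends continuously on $g$. It follows from (a) that the families of closed sets $Z_\Gamma(g)$ and $B_\Gamma(g)$ are upper semicontinuous.

\begin{pro}\label{light}
Let $f\colon X\to Y$ be perfect and $0$-dimensional, with $\dim Y<\infty$. Let $n,p\geq 2$ and $d\geq -1$. If $\max\{\dim Z_\Gamma,2\}\leq(n-1)p+d$, then $\dim B_\Gamma(g)\leq d$ for almost all $g\in C(X,\R^p)$.
\end{pro}

\begin{proof}
We use Corollary \ref{equations} for the projection $\pi\colon Z\to Y$, where $Z=Z_\Gamma$. Take $E=C_b(X,\R^p)$, $N=(n-1)p$ and
\[
\ell((x_1,\dots,x_n),u)=(u(x_i)-u(x_1))_{i=2}^n.
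\]
Put $\iota(w_2,\dots,w_n)=\sum_i\chi_iw_i$, where $\chi_i\colon X\to\I$ equals $1$ on $A_i$ and $0$ on the other $A_j$.

Fix $y\in Y$. Since $f^{-1}(y)$ is a $0$-dimensional compactum, (d) gives the following.
\begin{itemize}
\item[($*$)] Every map $\I^m\to E$ can be approximated by one whose values are constant on each member of an arbitrarily fine finite clopen partition of $f^{-1}(y)$. On $f^{-1}(y)$, such a map is described by finitely many maps $\I^m\to\R^p$, and these can be perturbed independently.
\end{itemize}
Choose the partition so that each member meets at most one $A_i$. To miss $\Psi^Z_y$ then means to miss finitely many linear subspaces of codimension $N$ in a Euclidean space. Hence $\codim\Psi^Z\geq N$.

Let $\Theta$ be the union of the closed sets $\{(y,u):u_j(f^{-1}(y))\supset J\}$, where $u_j$ is a coordinate of $u$ and $J$ is a non-degenerate closed interval with rational ends. By ($*$), $\Theta$ is thin. If $(y,u)\notin\Theta$, then $u(f^{-1}(y))$ lies in a product of nowhere dense compact subsets of $\R$. It is therefore $0$-dimensional. Since $p\geq 2$, it is also a $Z_1$-set in $\R^p$, as one sees by using paths made of segments parallel to the axes.

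For $i\leq n$ and disjoint members $C,C'$ of a separating family for $f|A_i$, take the triple
\[
A=\{z:x_i\in C\},\quad A'=\{z:x_i\in C'\},\quad
E'=\Big\{u:u=0\text{ on }C\cup\bigcup_{j\neq i}A_j\Big\}.
\]
Conditions (S0), (S1) and (S3) are clear. If $u'\in E'$ and $(y,u+u')\in\Psi^{A'}$, then $(u+u')(C'\cap f^{-1}(y))$ meets $u(f^{-1}(y))$. Suppose $(y,u)\notin\Theta$ and a path of elements $u'\in E'$ is given. Apply ($*$) to the path $u+u'$ on $C'\cap f^{-1}(y)$, and push the resulting finitely many paths in $\R^p$ off the $Z_1$-set $u(f^{-1}(y))$. By (d), these changes can be made inside $E'$. This proves (S2).

By Corollary \ref{equations} with $c=N$, almost all $s\in C(Y,E)$ satisfy $\dim W_{\Psi^Z}(s)\leq d$ and have graphs missing $\Theta$. For such $s$ and $g=\hat s$, the projection $B_\Gamma(g)\to W_{\Psi^Z}(s)$ is perfect and $0$-dimensional. So $\dim B_\Gamma(g)\leq d$. These maps $g$ are dense by (c), and Lemma \ref{generic} completes the proof.
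\end{proof}

\section{Proof of Theorem \ref{main}}

Let $k=\dim f$. Write $X$ as an increasing union of closed sets $X_i$ on which $f$ is perfect. By (e), for each $n$ there are countably many tuples $\Gamma$, each lying in some $X_i$, such that
\begin{equation}\label{union}
X_f^{[n]}=\bigcup_\Gamma Z_\Gamma\qquad\text{and}\qquad B_n(f\times g)=\bigcup_\Gamma B_\Gamma(g)\quad\text{for all }g.
\end{equation}
By the countable sum theorem, it suffices to estimate each $\dim B_\Gamma(g)$. When doing so we may assume, by (b), that $f$ is perfect.

\begin{lem}\label{claim}
Let $n\geq 2$ and $d\geq\max\{d_n,-1\}$. If $r=(n-1)(p-k)+d\geq 2$, then $\dim B_\Gamma(g)\leq d$ for almost all $g\in C^*(X,\R^p)$.
\end{lem}

\begin{proof}
If $k=0$, this is Proposition \ref{light}. Let $k\geq 1$. For $g'\in C^*(X,\R^k)$ put
\[
Z_j(g')=\{z\in Z_\Gamma:g'(x_1)=\dots=g'(x_j)\}.
\]
These families are upper semicontinuous. We show by induction on $j$ that $\dim Z_j(g')\leq r+(n-j)k$ for almost all $g'$. For $j=1$ this is the hypothesis $d\geq d_n$.

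Let $j\geq 2$. Take $g'$ satisfying the inequality for $j-1$ and such that $f\times g'$ is $0$-dimensional (Theorem \ref{pas}). Define $\pi\colon Z_{j-1}(g')\to A_j$ and $h\colon Z_{j-1}(g')\to\R^k$ by $\pi(z)=x_j$ and $h(z)=g'(x_1)$. On a fiber of $\pi\times h$, the point $x_j$ is fixed, the points $x_1,\dots,x_{j-1}$ lie in one fiber of $f\times g'$, and the remaining points lie in one fiber of $f$. Hence $\dim(\pi\times h)\leq(n-j)k$.

Apply Proposition \ref{slice} with $q=k$ and with $r+(n-j)k$ in place of $r$. It shows that an arbitrarily small change of $g'$ on $A_j$, keeping $g'$ fixed on $A_1\cup\dots\cup A_{j-1}$, achieves the inequality for $j$. Lemma \ref{generic} completes the induction.

So, for almost all $g'$, the perfect map $f'=f\times g'\colon X\to Y\times\R^k$ is $0$-dimensional and $\dim Z_n(g')\leq r$. The space $Z_n(g')$ is the space $Z_\Gamma$ formed with $f'$ in place of $f$. Proposition \ref{light}, applied to $f'$ and $p-k\geq 2$, gives $\dim B_\Gamma(g'\times g'')\leq d$ for almost all $g''\in C^*(X,\R^{p-k})$. Thus the inequality holds for a dense set of $g$, and Lemma \ref{generic} applies.
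\end{proof}

\begin{lem}\label{curve}
If $\dim X\leq 1$, then $B_2(f\times g)=\varnothing$ for almost all $g\in C^*(X,\R^p)$.
\end{lem}

\begin{proof}
It suffices to make $B_\Gamma(g)$ empty for a dense set of $g$, where $\Gamma=(A_1,A_2)$ and $f$ is perfect. Choosing the first $k$ coordinates of $g$ by Theorem \ref{pas}, we may assume that $k=0$. By (c) and the thinness of the set $\Theta$ in the proof of Proposition \ref{light}, there is a dense set of $g$ for which every $g(f^{-1}(y))$ is a $Z_1$-set in $\R^p$. For such $g$, the closed set
\[
\{(x,w)\in A_2\times\R^p:(f(x),w)\in(f\times g)(A_1)\}
\]
has codimension $\geq 2$. By Theorem \ref{gv}, a small change of $g$ on $A_2$ makes $B_\Gamma(g)$ empty.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Let $n\geq 2$. Lemma \ref{claim} applies with $d=\max\{d_n,-1\}$, unless $n=2$, $p=k+2$ and $d_2<0$. In that case it applies with $d=0$, and if $\dim X\leq 1$, Lemma \ref{curve} gives the full conclusion.

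We must also check that this case forces $p\leq 4$. Suppose $k\geq 3$. Some fiber of $f$ contains a $k$-dimensional compactum $F$, and $\dim F^2\geq 2k-1$ by Bockstein theory \cite{d3}. The diagonal of $F^2$ has dimension $k<2k-1$. Hence $\dim X_f^{[2]}\geq 2k-1\geq k+2$, and so $d_2\geq 0$ when $p=k+2$.

Finally, let $n=1$, so that $d_1=\dim X$. For almost all $g$ we have $\dim B_2(f\times g)+1\leq\dim X$. This follows from Lemma \ref{curve} if $\dim X\leq 1$. Otherwise it follows from the case $n=2$, because $\max\{d_2,0\}\leq\dim X-2$ by \eqref{compare}. By Theorem \ref{pas} and Lemma \ref{raise}, for almost all $g$ every closed set $(f\times g)(X_i)$ has dimension $\leq\dim X$. These sets cover $B_1(f\times g)$. \qed

\section{Proofs of Theorems \ref{lower} and \ref{example}}

\noindent\emph{Proof of Theorem \ref{lower}.}
Put $d=d_n-1$ and $N=(n-1)p$. Suppose, to the contrary, that $\dim B_n(f\times g)\leq d$ for a dense set of $g$. By \eqref{union}, some $\Gamma=(A_1,\dots,A_n)$ has $\dim Z_\Gamma=d+N+1$. Restricting $f$, we may assume that $X=A_1\cup\dots\cup A_n$ and that $f$ is perfect.

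If $f\times g$ is $0$-dimensional, then the natural map $Z_\Gamma(g)\to B_\Gamma(g)$ is perfect and $0$-dimensional. So, by Lemma \ref{generic} and Theorem \ref{pas}, the set
\[
\mathcal R=\{g\in C^*(X,\R^p):\dim(f\times g)\leq 0,\ \dim Z_\Gamma(g)\leq d\}
\]
is residual. For $n=1$ this is already a contradiction, since $Z_\Gamma(g)=Z_\Gamma$. Let $n\geq 2$.

Let $m=\dim Y$. By Kat\v{e}tov \cite{ka}, there is a uniformly $0$-dimensional map $\kappa\colon Y\to\I^m$, and uniformly $0$-dimensional maps do not lower dimension. Consider $V=\R^m\times(\R^p)^n$, with points $(t,w_1,\dots,w_n)$. Call a plane of codimension $N$ in $V$ \emph{regular} if, for every $i$, the projection to $(t,w_i)$ maps it bijectively onto $\R^m\times\R^p$. Choose generic linear coordinates on $V$, so that every plane obtained by fixing $N$ of the coordinates is regular. Let $\mathcal P$ be the countable family of such planes whose fixed coordinates are rational. The N\"obeling space $\mathcal N=V\setminus\bigcup\mathcal P$ has dimension $\leq N-1$.

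Each $\Pi\in\mathcal P$ is given by equations $w_1=L_iw_i+\phi_i(t)$, $2\leq i\leq n$, with $L_i$ linear and invertible and $\phi_i$ affine. Put $g^\Pi=g$ on $A_1$, and $g^\Pi=L_i\circ g+\phi_i\circ\kappa\circ f$ on $A_i$ for $i\geq 2$. The map $g\mapsto g^\Pi$ is a homeomorphism of $C^*(X,\R^p)$. Hence there is $g\in\mathcal R$ with $g^\Pi\in\mathcal R$ for all $\Pi\in\mathcal P$. Define $G\colon Z_\Gamma\to V$ by
\[
G(x_1,\dots,x_n)=(\kappa(f(x_1)),g(x_1),\dots,g(x_n)).
\]
Since $G^{-1}(\Pi)=Z_\Gamma(g^\Pi)$, we have $\dim G^{-1}(\bigcup\mathcal P)\leq d$. The map $G$ is the composition of a perfect $0$-dimensional map $Z_\Gamma\to Y\times(\R^p)^n$ with the product of $\kappa$ and the identity, which is uniformly $0$-dimensional. Therefore $\dim G^{-1}(\mathcal N)\leq N-1$. The addition theorem gives $\dim Z_\Gamma\leq d+N$, a contradiction. \qed

\medskip\noindent\emph{Proof of Theorem \ref{example}.}
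By Wilson \cite{wi}, there is an open $0$-dimensional surjection $\mu\colon M\to\I^m$, where $M$ is the Menger curve. By Floyd \cite{fl}, every path in $\I^m$ lifts to $M$. Let $X=M\times[-1,1]^k$ and $f(x,w)=\mu(x)$. Let $U$ consist of the maps $g\colon X\to\R^k\times\R$ at distance less than $1/4$ from the map $(x,w)\mapsto(w,0)$. The inequality $d_n\leq k+2-n$ follows from \eqref{compare}.

Fix $g\in U$ and consider the cube $D=\I^m\times[-\frac12,\frac12]^k\times[-\frac12,\frac12]$. The compact set $B_1(f\times g)$ misses the two faces of $D$ on which the last coordinate is $\pm\frac12$. Let $(y(\tau),u(\tau),h(\tau))$, $\tau\in\I$, be a path in $D$ joining these faces, and lift $y(\tau)$ to a path $x(\tau)$ in $M$. Each coordinate of the map
\[
[-1,1]^k\times\I\to\R^{k+1},\qquad(w,\tau)\mapsto g(x(\tau),w)-(u(\tau),h(\tau)),
\]
has opposite signs on the corresponding pair of opposite faces. By the Poincar\'e--Miranda theorem, this map has a zero. So the path meets $B_1(f\times g)$. Thus $B_1(f\times g)\cap D$ is a partition between two opposite faces of $D$, and $\dim B_1(f\times g)\geq m+k$.

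Now suppose also that $f\times g$ is $0$-dimensional, as is the case for almost all $g$. For every $n$-tuple $\Gamma$, the projection $Z_\Gamma(g)\to X$ is $0$-dimensional, so $\dim Z_\Gamma(g)\leq k+1$. A point with two preimages under $Z_\Gamma(g)\to B_\Gamma(g)$ belongs to $B_{n+1}(f\times g)$. Lemma \ref{raise} and \eqref{union} give
\[
\dim B_n(f\times g)\leq\max\{k+1,\ \dim B_{n+1}(f\times g)+1\}.
\]
By induction on $n$, we obtain $\dim B_n(f\times g)\geq m+k+1-n$ for $n\leq m$. The reverse inequality, for almost all $g$, is \eqref{tv}. \qed

\end{document}
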